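\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title[Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$]
{A short proof of the structure theorem for Gorenstein stable surfaces
with $K_X^2=1$ and $p_g>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franciosi, Pardini and Rollenske proved that a Gorenstein stable surface
with $K_X^2=1$ and $p_g>0$ is regular and is a weighted complete
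intersection in $\IP(1,1,2,5)$ or $\IP(1,2,2,3,3)$.

We give a short proof in which semi-log-canonicity is used only through
Kodaira vanishing. The symmetry of a theta divisor replaces the
classification of non-normal surfaces, and the equations are read off from
a basis of the canonical ring over a polynomial subring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stable surfaces compactify the moduli space of surfaces of general type, and
the case $K_X^2=1$ is a natural one in which to look for explicit equations.
For minimal surfaces with $K_X^2=1$ and $p_g>0$ the equations are known from
work begun by Enriques and Kodaira and completed by Horikawa, Catanese and
Todorov \cite{Hor76,Cat79,Tod80}. Franciosi, Pardini and Rollenske showed
that the same equations describe all Gorenstein stable surfaces with these
invariants \cite[Thm.~3.3]{FPR17}. The purpose of this note is to simplify
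the proof of their result, whose precise form is Theorem~\ref{thm: ring}
below.

\begin{main}[Franciosi--Pardini--Rollenske]
A Gorenstein stable surface $X$ with $K_X^2=1$ and $p_g(X)>0$ has $q(X)=0$
and $p_g(X)\le 2$. Its canonical ring embeds it
\begin{enumerate}
\item in $\IP(1,1,2,5)$ as a hypersurface of degree $10$, if $p_g(X)=2$;
\item in $\IP(1,2,2,3,3)$ as a complete intersection of two sextics, if
$p_g(X)=1$.
\end{enumerate}
In both cases $X$ avoids the singular locus of the ambient space.
\end{main}

The original proof, the only one known to us, has two parts. The longer one
is the vanishing of $q(X)$, which is imported from two earlier papers. For
$\chi(X)>0$ there is a short argument with paracanonical curves
\cite[Prop.~4.2]{FPR15b}. The case $\chi(X)\le0$ is handled by
classification. In \cite{FPR15a} the possible normalisations are listed, and
$\chi(X)\geq0$ is deduced using Koll\'ar's gluing theory and a theorem of
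Blache. In \cite{FPR15b} a surface with $\chi(X)=0$ is shown to be a plane
glued along four lines, the gluings are enumerated, and their irregularity
is computed from the degenerate cusps. A recent result of Liu and Rollenske
\cite[Prop.~6.1]{LR26} gives $\chi(X)\ge0$ without the list, but it does not
exclude $p_g(X)=1$, $q(X)=2$.

In Section~\ref{sec: invariants} one paragraph replaces this classification.
If $p_g(X)>0$ and $\chi(X)\le0$, then $\Pic^0(X)$ is the whole Jacobian of a
canonical curve. Since the theta divisor is irreducible and symmetric, it
supplies enough paracanonical curves to run the argument of \cite{FPR15b} in
this case too.

The second part of the original proof finds generators and relations for the
half-canonical ring of a canonical curve by studying multiplication maps,
refines the equations by two arguments at singular points of the curve, and
lifts them to $X$. (Half-canonical rings of more general curves of genus two
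are computed in \cite{CFPR23}.) In Section~\ref{sec: ring} we also restrict
to a curve, as in \cite{Rei78,FPR17}, but only to find a regular sequence. A
Hilbert series then shows that the canonical ring is free of rank $2$ or $4$
over a polynomial ring, and it remains to square one or two basis elements.
That $X$ lies in the smooth locus follows because $K_X$ is an ample line
bundle.

Several ingredients are borrowed. The integrality of canonical curves is
\cite[Lem.~4.1]{FPR15b}. In Proposition~\ref{prop: regular}, Step~3 and the
case $\chi(X)>0$ of Step~2 come from \cite[Prop.~4.2]{FPR15b}, and the
argument of Step~1 appears in \cite[\S3]{FR16}. Computing a graded ring as a
module over a polynomial ring is a standard method; see \cite{Sta78} and,
for canonical rings, \cite{Cat84}. We include proofs of all these steps.
What we add is the treatment of $\chi(X)\le0$ and the shorter route to the
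equations.

\subsection*{Notations and conventions}
The ground field is $\IC$.
\begin{itemize}
\item Surfaces are reduced, projective and of pure dimension two. Line
bundles are written additively.
\item We put $p_g(X)=h^2(\OO_X)$, $q(X)=h^1(\OO_X)$ and
$\chi(X)=\chi(\OO_X)$.
\item For a line bundle $M$ we write $R(M)=\bigoplus_{m\ge0}H^0(mM)$. On an
integral scheme this ring is a domain.
\end{itemize}

\section{Stable surfaces and their invariants}\label{sec: invariants}

In this section we state the general results that we use and determine
$q(X)$ and $p_g(X)$.

\subsection{Stable surfaces and Picard groups}
A \emph{Gorenstein stable surface} is a surface $X$ with semi-log-canonical
singularities whose canonical divisor $K_X$ is Cartier and ample. Such a
surface is $S_2$, hence Cohen--Macaulay, so Serre duality holds for line
bundles. The only other property of the singularities that we need is
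Kodaira vanishing.

\begin{thm}[{\cite[Cor.~6.6]{KSS10}, \cite[Thm.~1.8]{Fuj14}}]
\label{thm: vanishing}
If $M$ is an ample line bundle on a Gorenstein stable surface $X$, then
$H^1(-M)=0$, or equivalently $H^1(K_X+M)=0$.
\end{thm}

We also use the basic properties of the Picard scheme
\cite[Ch.~8 and \S9.2]{BLR90}. For an integral projective scheme $Y$ over
$\IC$, the group $\Pic^0(Y)$ is a smooth connected algebraic group of
dimension $h^1(\OO_Y)$, and it parametrises a family of numerically trivial
line bundles $\eta$. In particular, for a fixed line bundle $M$, the
function $\chi(M+\eta)$ is constant and $h^0(M+\eta)$ is upper
semicontinuous. If $Y$ is a curve, $\Pic^0(Y)$ consists of all line bundles
of degree $0$.

\subsection{Canonical curves}
From now on $X$ is a Gorenstein stable surface with $K_X^2=1$ and
$p_g(X)>0$. We fix a non-zero $x_0\in H^0(K_X)$, call $C$ its zero scheme
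and put $L=K_X|_C$.

\begin{lem}\label{lem: curve}
The surface $X$ is integral, and $C$ is an integral Gorenstein curve with
$\deg L=1$, $K_C=2L$ and $p_a(C)=2$. Moreover:
\begin{enumerate}
\item an effective Cartier divisor of degree $1$ on $C$ is a smooth point,
and distinct smooth points are not linearly equivalent;
\item the pencil $|K_C|$ has no base points.
\end{enumerate}
\end{lem}

\begin{proof}
Each component of $X$ contributes a positive integer to $K_X^2=1$, so $X$ is
integral. Thus $C$ is a Cartier divisor, hence Gorenstein, and has no
embedded points. In the same way $K_XC=1$ shows that $C$ is irreducible and
generically reduced, so it is integral. Adjunction gives $K_C=2L$ and hence
$p_a(C)=2$.

(i) Such a divisor is a point with principal maximal ideal, so the point is
smooth. Two distinct linearly equivalent smooth points would define a finite
birational map $C\to\IP^1$. This would be an isomorphism, but $p_a(C)=2$.

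(ii) Suppose that $P$ is a base point. For every smooth point $Q\ne P$ the
pencil has a member through $Q$, and since this member has degree $2$ it is
$P+Q$. So all these points $Q$ are linearly equivalent, contrary to (i).
\end{proof}

For every line bundle $M$ on $X$ there is a restriction sequence
\begin{equation}\label{eq: restriction}
0\longrightarrow M-K_X\xrightarrow{\ x_0\ }M\longrightarrow M|_C
\longrightarrow0.
\end{equation}

\subsection{The irregularity}

\begin{prop}\label{prop: regular}
One has $q(X)=0$ and $p_g(X)=1+h^0(L)\le2$.
\end{prop}

\begin{proof}
The second claim follows from the first by \eqref{eq: restriction} with
$M=K_X$, since $h^0(L)\le1$ by Lemma~\ref{lem: curve}(i). So suppose that
$q(X)>0$, and consider the closed set
\[
V=\{\eta\in\Pic^0(X)\mid h^0(K_X+\eta)>0\},
\]
which contains $0$. A non-trivial $\eta\in\Pic^0(X)$ has no non-zero
sections, because it is numerically trivial and $X$ is integral. Hence Serre
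duality and $\chi(K_X+\eta)=\chi(X)$ give
\begin{equation}\label{eq: RR}
h^0(K_X+\eta)=\chi(X)+h^1(-\eta)\qquad\text{for }\eta\ne0.
\end{equation}

\noindent\textbf{Step 1:} \emph{the restriction
$r\colon\Pic^0(X)\to\Pic^0(C)$ is injective.}

As $K_X-\eta$ is ample, $H^1(\eta-K_X)=0$, so $H^0(\eta)\to H^0(\eta|_C)$ is
onto. If $\eta|_C$ is trivial, then $\eta$ has a non-zero section and is
trivial as well.

\smallskip
\noindent\textbf{Step 2:} \emph{the set $V\cap(-V)$ is infinite.}

If $\chi(X)>0$, then $V=\Pic^0(X)$ by \eqref{eq: RR} and we are done.

If $\chi(X)\le0$, then Step~1 gives $2\ge q(X)=1+p_g(X)-\chi(X)\ge2$. So
$\chi(X)=0$, $q(X)=2$, and $r$ is an isomorphism of algebraic groups.
Consider the theta divisor
\[
\Theta=\{\eta\in\Pic^0(X)\mid h^0(L+\eta|_C)>0\}.
\]
By Lemma~\ref{lem: curve}(i) it is the image of the smooth locus of $C$
under the injective morphism $P\mapsto r^{-1}(P-L)$, so it is irreducible
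and infinite. Riemann--Roch on $C$ gives $h^0(L+\eta|_C)=h^0(L-\eta|_C)$, so
$\Theta=-\Theta$. If $\eta\in\Theta\setminus V$, the exact sequence
\[
0=H^0(K_X+\eta)\longrightarrow H^0(L+\eta|_C)\longrightarrow H^1(\eta)
\]
shows that $h^1(\eta)>0$, and then $-\eta\in V$ by \eqref{eq: RR}. Thus
$\Theta\subset V\cup(-V)$. Being irreducible, $\Theta$ lies in one of these
two closed sets. Being symmetric, it lies in both.

\smallskip
\noindent\textbf{Step 3:} \emph{conclusion.}

For $0\ne\eta\in V\cap(-V)$ choose non-zero sections
$s_{\pm\eta}\in H^0(K_X\pm\eta)$. Their restrictions to $C$ are non-zero,
because $H^0(\pm\eta)=0$. The divisor of $s_\eta|_C$ is a point
$P_\eta\in|L+\eta|_C|$, and these points are pairwise distinct by Step~1.
The product $s_\eta s_{-\eta}\in H^0(2K_X)$ restricts to a non-zero section
of $K_C$ vanishing at $P_\eta$. There are infinitely many points $P_\eta$,
so these restrictions are not all proportional. As $h^0(K_C)=2$, the first
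map in the exact sequence
\[
H^0(2K_X)\longrightarrow H^0(K_C)\longrightarrow H^1(K_X)
\longrightarrow H^1(2K_X)=0
\]
is onto. Hence $q(X)=h^1(K_X)=0$, a contradiction.
\end{proof}

\section{The canonical ring}\label{sec: ring}

We describe $R=R(K_X)$ first as a module and then as a ring. Throughout, the
variables $x_i$ have degree $1$, the variables $y$ and $y_i$ degree $2$, the
$z_i$ degree $3$, and $z$ has degree $5$.

\subsection{The module structure}

\begin{prop}\label{prop: free}
The ring $R$ is a graded free module over a polynomial subring $A$, as
follows.
\begin{enumerate}
\item If $p_g(X)=2$, then $A=\IC[x_0,x_1,y]$ and $R=A\oplus Az$.
\item If $p_g(X)=1$, then $A=\IC[x_0,y_1,y_2]$ and
$R=A\oplus Az_1\oplus Az_2\oplus Aw$, with $w$ of degree $6$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm: vanishing} and Proposition~\ref{prop: regular} we have
$H^1(mK_X)=0$ for all $m\in\mathbb Z$, so \eqref{eq: restriction} gives
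$R/(x_0)=R(L)$. Since $h^0(2L)=2$ and $h^0(mL)=m-1$ for $m\ge3$, the Hilbert
series of $R(L)$ is
\[
H(t)=1+(p_g(X)-1)t+t^2+\frac{t^2}{(1-t)^2}.
\]

If $p_g(X)=2$, choose $(u,v)=(x_1,y)$ in $R$ so that $x_1^2,y$ restrict to a
basis of $H^0(K_C)$. If $p_g(X)=1$, choose $(u,v)=(y_1,y_2)$ restricting to
a basis of $H^0(K_C)$. By Lemma~\ref{lem: curve}(ii), $u$ and $v$ have no
common zero on $C$. So if $va=ub$ for homogeneous elements $a,b$ of the
domain $R(L)$, then the rational section $a/u=b/v$ is regular on all of $C$,
and $a\in uR(L)$. (This is the observation behind the base point free pencil
trick.) Therefore $x_0,u,v$ is a regular sequence in $R$, and the Hilbert
series of $R/(x_0,u,v)$ is
\begin{align*}
(1-t)(1-t^2)H(t)&=1+t^5&&\text{if }p_g(X)=2,\\
(1-t^2)^2H(t)&=1+2t^3+t^6&&\text{if }p_g(X)=1.
\end{align*}

Let $A$ be a polynomial ring in three variables, acting on $R$ as $x_0,u,v$.
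Lift a homogeneous basis of $R/(x_0,u,v)$, including $1$, to $R$. By
induction on the degree the lifts generate $R$ over $A$. The free $A$-module
on these generators has the same Hilbert series $H(t)/(1-t)$ as $R$, so they
form a basis.
\end{proof}

\subsection{The equations}

\begin{thm}\label{thm: ring}
If $X$ is a Gorenstein stable surface with $K_X^2=1$ and $p_g(X)>0$, then
$q(X)=0$ and one of the following holds.
\begin{enumerate}
\item $p_g(X)=2$, $\chi(X)=3$ and $R(K_X)\cong\IC[x_0,x_1,y,z]/(f)$ for a
form
\[
f=z^2+y^5+g(x_0,x_1,y)
\]
of degree $10$, where the monomial $y^5$ does not occur in $g$.
\item $p_g(X)=1$, $\chi(X)=2$ and
$R(K_X)\cong\IC[x_0,y_1,y_2,z_1,z_2]/(f_1,f_2)$ for two forms of degree $6$
\begin{align*}
f_1&=z_1^2+z_2x_0a_1(x_0,y_1,y_2)+b_1(x_0,y_1,y_2),\\
f_2&=z_2^2+z_1x_0a_2(x_0,y_1,y_2)+b_2(x_0,y_1,y_2).
\end{align*}
\end{enumerate}
Accordingly, $X\cong\Proj R(K_X)$ is a hypersurface of degree $10$ in
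$\IP(1,1,2,5)$ or a complete intersection of bidegree $(6,6)$ in
$\IP(1,2,2,3,3)$, and it lies in the smooth locus of that space.
\end{thm}

\begin{proof}
Proposition~\ref{prop: regular} gives the invariants. We keep the notation
of Proposition~\ref{prop: free}.

\smallskip
\noindent\emph{The case $p_g(X)=2$.}
We have $z^2\in A\oplus Az$. After completing the square, $z^2+h=0$ for some
$h\in A_{10}$. The map $A[z]/(z^2+h)\to R$ takes the $A$-basis $1,z$ to an
$A$-basis, so it is an isomorphism. The coefficient of $y^5$ in $h$ is dealt
with at the end of the proof.

\smallskip
\noindent\emph{The case $p_g(X)=1$.}
Put $N=A\oplus Az_1\oplus Az_2$, so that $R_6/N_6\cong\IC$. Multiplication
defines a symmetric bilinear form
\[
\langle z_1,z_2\rangle\times\langle z_1,z_2\rangle\longrightarrow R_6/N_6,
\]
and we claim that it is non-degenerate. If not, after a linear change of
$z_1,z_2$ both $z_1^2$ and $z_1z_2$ lie in $N_6=A_6+A_3z_1+A_3z_2$. As
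$A_3=x_0A_2$, in $R/(x_0)=R(L)$ we then have
\[
z_1^2=c,\qquad z_1z_2=d\qquad\text{with }c,d\in\IC[y_1,y_2],
\]
and so $cz_2=dz_1$. But $z_1,z_2$ are part of a basis of $R(L)$ over
$\IC[y_1,y_2]$. Hence $c=0$ and $z_1$ is a non-zero nilpotent in the domain
$R(L)$, which is absurd.

A non-degenerate binary form over $\IC$ has a basis of isotropic vectors, so
we may assume that
\[
z_1^2\in N,\qquad z_2^2\in N,\qquad z_1z_2\notin N.
\]
Adding elements of $A_3$ to the $z_i$ preserves $N$ and these conditions. So
we can complete the squares, removing the term in $A_3z_i$ from the
expression for $z_i^2$. Since $A_3=x_0A_2$, the first two conditions become
relations $f_1=f_2=0$ of the stated shape. The third says that
$1,z_1,z_2,z_1z_2$ is an $A$-basis of $R$. The same four monomials span
$A[z_1,z_2]/(f_1,f_2)$ over $A$, by induction on the degree in $z_1,z_2$.
Hence the map $A[z_1,z_2]/(f_1,f_2)\to R$ is an isomorphism.

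\smallskip
\noindent\emph{The embedding.}
Since $K_X$ is an ample line bundle, $X\cong\Proj R$ and $|mK_X|$ has no
base points for all large $m$. At a singular point of $\IP(1,1,2,5)$ or
$\IP(1,2,2,3,3)$ the weights of the non-zero coordinates have a common
factor $e>1$, so every form of degree prime to $e$ vanishes there. Such a
point therefore does not lie on $X$. In particular, in the first case
$(0:0:1:0)\notin X$, which means that $y^5$ occurs in $h$. Rescaling $y$
makes its coefficient $1$.
\end{proof}

\begin{rem}
The proof applies to every Gorenstein surface with $K_X$ ample, $K_X^2=1$
and $p_g(X)>0$ that satisfies the conclusion of
Theorem~\ref{thm: vanishing}. By Mumford's vanishing theorem \cite{Mum67},
$H^1(-M)=0$ for every ample line bundle $M$ on a normal projective surface.
So for normal Gorenstein surfaces Theorem~\ref{thm: ring} holds whether or
not the singularities are log-canonical.
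\end{rem}

\end{document}
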